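# Rational Series, Complementation, and Commutative Regularity over Two Letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a language over a two-letter alphabet is commutatively equivalent to a regular language if and only if the characteristic series in commutative variables of the language and of its complement are both $\mathbb N$-rational. For two letters, this characterizes commutative regularity among all languages and answers a question of Carpi, D'Alessandro, Ibarra, and McQuillan.

The result follows from a bivariate version of the theorem of Béal and Perrin, valid over every alphabet. If the letters are divided into two groups, of sizes $k_1$ and $k_2$, then a series $f(x,y)$ counts the words of a regular language by their numbers of letters in each group exactly when $f$ and $(1-k_1x-k_2y)^{-1}-f$ are $\mathbb N$-rational. As an application, a binary language is commutatively regular whenever it and its complement have unambiguous finite-index matrix grammars. The same holds for every binary language accepted by a deterministic reversal-bounded pushdown automaton. The problem for three or more variables is left open.

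## 1. Introduction

Two languages are *commutatively equivalent* if some bijection between them preserves the number of occurrences of every letter. A language is *commutatively regular* if it is commutatively equivalent to a regular one. This notion strengthens semilinearity, since words with the same Parikh image are now counted with multiplicity. The *Commutative Equivalence Problem* asks which languages have the property.

Several sufficient conditions are known. D'Alessandro and Intrigila proved that bounded semilinear languages are commutatively regular [1–3]. Carpi and D'Alessandro gave conditions for context-free languages of exponential growth [4, 5]; see also the survey [6]. In [7], Carpi, D'Alessandro, Ibarra, and McQuillan treated the bounded languages of semilinear trios, finite-index ED0L languages, and unambiguous finite-index matrix grammars whose rules satisfy a coding condition.

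There is also a simple necessary condition. Regular languages are closed under complement. Hence the characteristic series in commutative variables of a commutatively regular language, and that of its complement, must both be $\mathbb N$-rational. The paper [7] ends by asking whether a language can satisfy this condition without being commutatively regular. When words are counted by length alone, the answer is given by the theorem of Béal and Perrin [8]: a sequence $(f_n)$ counts the words of a regular language on $k$ letters if and only if $(f_n)$ and $(k^n-f_n)$ are both $\mathbb N$-rational.

In this paper, the theorem of Béal and Perrin is extended to two variables (Theorem 14). It follows that, over two letters, the necessary condition is sufficient (Corollary 15). No hypothesis is made on the growth of the language or on the device that defines it. For larger alphabets, the theorem gives a bijection with a regular language that preserves the length and the number of occurrences of one chosen letter. We do not settle the question for the full Parikh image on three or more letters.

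The one-variable theorem can be derived from a result of Béal, Lombardy, and Sakarovitch [9], by which regular languages with the same counting function are related by a letter-to-letter rational bijection. The corresponding statement fails in two variables. Indeed, $a^*b^*$ and $(ab)^*(a^*\cup b^+)$ are commutatively equivalent, but the only bijection witnessing this maps $\{a^nb^n\mid n\ge0\}$ onto $(ab)^*$.

Our approach is to reduce the problem to an inequality between real functions on an open segment, whose points are the possible frequencies of the two letters. A normal form gives the inequality away from the ends of the segment. At each end, one letter is rare, and the inequality is obtained from a polyhedral cone over an ordered field of rational functions.

Some ingredients come from earlier work. Lemma 5 adapts the splitting of states by a polynomial eigenvector, used by Marcus and Tuncel for Markov chains [10, 11]. Lemma 9 uses the rank-one splitting of Doeblin and Nummelin [12]. Finitely generated invariant cones are a central tool in the one-variable theory [8, 9].

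Section 2 fixes notation and recalls three known results. Section 3 introduces covers of series and gives the criterion for regularity. The normal form is proved in Section 4. Sections 5 and 6 deal with the ends of the segment. Section 7 contains the main theorem and its applications, and Section 8 lists open problems.

## 2. Preliminaries

We refer to [13] for formal languages, to [14] for rational series, and to [15] for Perron–Frobenius theory. Here $\mathbb N$ includes $0$.

Let $\Sigma$ be the disjoint union of two non-empty alphabets $\Sigma_1$ and $\Sigma_2$, of sizes $k_1$ and $k_2$. The letters of $\Sigma_1$ have *weight* $x$ and those of $\Sigma_2$ have weight $y$, where $x$ and $y$ commute. The weight of a word is the product of the weights of its letters. The *series* of a language is the sum of the weights of its words. Put
$$s=k_1x+k_2y,\qquad b=\frac1{1-s},\qquad \Delta=\{(x,y)\in\mathbb R^2\mid x,y>0,\ s=1\}.$$
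Thus $b$ is the series of $\Sigma^*$. At any point of $\Delta$, the weights of the words of a given length sum to $1$.

We write $h\preceq h'$ for coefficientwise inequality, and use $\le$ for inequalities between values. For matrices, both are understood entry by entry. A *class* modulo $\nu$ is an element $\delta$ of $\mathbb Z_\nu^2$, or of $\mathbb Z_\nu$ in one variable. The *$\delta$-part* of a series is the sum of its terms with exponent in $\delta$. Two series *agree on* $\delta$ if their $\delta$-parts are equal. The $\delta$-part of $b$ is denoted by $b_\delta$.

An *automaton* is a triple $(\alpha,M,\beta)$, where $M=xM_1+yM_2$, and the row $\alpha$, the square matrices $M_1,M_2$, and the column $\beta$ have entries in $\mathbb N$. It is viewed as a multigraph whose edges have weight $x$ or $y$. Its series is $\alpha(I-M)^{-1}\beta$, and such series are called *$\mathbb N$-rational*. They are closed under sums, products, and stars of proper series. They are also closed under restricting the exponents to a class, or to values above or below given thresholds. For series with finite coefficients, this is the notion of rationality used in [7].

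An automaton is *trim* if every state lies on a successful path. Its *components* are its strongly connected components. The series of a trim automaton converges at a positive point if and only if $M$ has spectral radius less than $1$ there. An $\mathbb N$-rational series is called *transient* if it converges at every point of $\Delta$. The *density* of a series $h$ at $(x,y)\in\Delta$ is
$$\lim_{t\uparrow1}\,(1-t)\,h(tx,ty).$$
A transient series has density $0$. Averaging $b(\omega x,\omega'y)$ over $\nu$th roots of unity shows that $b_\delta$ has density $\nu^{-2}$.

Three known results will be used. The first is Pólya's theorem, applied after removing the largest monomial factor.

**Proposition 1** [16]. *If a homogeneous polynomial $G\in\mathbb Z[x,y]$ is positive on $\Delta$, then $s^kG\succeq0$ for all large $k$.*

The second is a special case of Soittola's theorem. Under its hypotheses, each non-zero subsequence along a sufficiently fine arithmetic progression has a single pole of least modulus.

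**Proposition 2** [17]. *Let $z\in\mathbb N[[x]]$ be rational and supported on one class, and let $\xi>0$. Suppose that every pole of $z$ in the disc $|x|\le\xi$ is $\xi$ times a root of unity. Suppose also that, for some $c>0$, the coefficient of $x^n$ is at least $c\,\xi^{-n}$ for all large $n$ in the class. Then $z$ is $\mathbb N$-rational.*

**Proposition 3** [9]. *Let $Z$ be a regular language whose generating series by length is a sum $z_1+\dots+z_k$ of $\mathbb N$-rational series. Then $Z$ is a disjoint union of regular languages with generating series $z_1,\dots,z_k$.*

To obtain this form, realize the $z_i$ by regular languages over disjoint alphabets, and map their union onto $Z$ by the rational bijection of [9]. We apply it only to languages in which the number of letters from one of $\Sigma_1,\Sigma_2$ is fixed, so that length determines weight.

## 3. Covers of Series and Regular Languages

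In this section, we give a criterion for a series to be the series of a regular language over $\Sigma$, apart from finitely many terms.

**Definition 4.** A *cover* of $h$ is an automaton $(\alpha,M,\beta)$ with series $h$, together with a column $\rho$ with entries in $\mathbb N[x/y,y/x]$, such that
$$M\rho\preceq s\rho,\qquad \beta\preceq\rho.$$
Its *mass* at time $n$ is the function $m_n=\alpha M^n\rho$ on $\Delta$. The cover is *tight* if $m_n$ tends to the density of $h$ at every point of $\Delta$.

The functions $m_n$ are continuous on $\Delta$ and non-increasing in $n$. The disjoint union of two covers is a cover of the sum. In this operation masses add and tightness is preserved. The series $1$ and $b$ have tight one-state covers with $\rho=1$.

**Lemma 5.** *Suppose that $h$ has a cover with $m_n<1$ on $\Delta$ for some $n$. Then, for some $N$, the terms of $h$ of total degree at least $N$ form the series of a regular language over $\Sigma$.*

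*Proof.* The Laurent polynomial $\alpha M^n\rho$ is homogeneous, has non-negative coefficients, and is bounded on $\Delta$. So it has no negative exponent. By Proposition 1, $s^k(s^n-\alpha M^n\rho)\succeq0$ for some $k$. With $N=n+k$, this gives
$$\alpha M^N\rho\preceq s^k\alpha M^n\rho\preceq s^N.$$

Write each $\rho_p$ as a sum of monomials with coefficient $1$, and call these summands the *tokens* at the state $p$. Since $M\rho\preceq s\rho$, for each $p$ there is a weight-preserving injection
$$(\text{edge }p\to q,\ \text{token }t'\text{ at }q)\longmapsto(\text{token }t\text{ at }p,\ \text{letter }\sigma).$$
For each pair so mapped, create a transition from $t$ to $t'$ labeled $\sigma$. By injectivity, this defines a partial deterministic automaton on the tokens.

Since $\alpha M^N\rho\preceq s^N$, there is also a weight-preserving injection into $\Sigma^N$ from the pairs consisting of an initial path of length $N$ and a token at its end. The automaton first reads $N$ letters. It then moves to the corresponding token, or rejects if there is none.

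By induction on $i\ge N$, the words of length $i$ leading to a token $t$ at $p$ are in bijection with the initial paths of length $i$ ending at $p$. The weight of the word is the weight of the path times $t$. As $\beta\preceq\rho$, we may declare final exactly $\beta_p$ tokens of weight $1$ at each $p$. The accepted language has series $\sum_{i\ge N}\alpha M^i\beta$. ∎

The next two lemmas construct tight covers.

**Lemma 6.** *Let $h_1,\dots,h_k$ have tight covers with masses $w_1,\dots,w_k$ at time $0$. Let $H_1,\dots,H_k$ be transient. Then $\sum_iH_ih_i$ has a tight cover with the following properties.*

1. *$m_0=O\big(\sum_iH_iw_i\big)$ as $y\to0$ on $\Delta$.*
2. *Suppose that each $w_i$ is $O(x^{-c})$ as $x\to0$. Suppose also that each $H_i$ is divisible by $x^J$ and has finitely many terms of each degree in $x$. Then, for every large $n$, $m_n=O(x^{J-c})$ as $x\to0$.*

*Proof.* Take the disjoint union of the given covers. The column of the $h_i$ is then $\Omega(I-M)^{-1}\beta$ for a matrix $\Omega$ over $\mathbb N$, and $w=\Omega\rho$. Using trim automata, write the row of the $H_i$ as $\alpha'(I-M')^{-1}\Pi$. The series $\sum_iH_ih_i$ has the automaton
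$$\left((\alpha',0),\ \begin{pmatrix}M'&\Pi\Omega M\\0&M\end{pmatrix},\ \begin{pmatrix}\Pi\Omega\beta\\ \beta\end{pmatrix}\right).$$

The polynomial $\det(sI-M')$ is positive on $\Delta$. Let $G$ be its quotient by its largest monomial factor, and put $\chi=s^tG/x^{t+\deg G}$. Each entry of $(sI-M')^{-1}M'$ is either zero or positive on $\Delta$. By Proposition 1, for large $t$, both $\chi$ and the entries of $\chi(sI-M')^{-1}M'$ belong to $\mathbb N[x/y,y/x]$. Moreover, $\chi\succeq1$ and $\chi$ is bounded as $y\to0$. Put
$$\rho'=\chi\Pi w+\chi(sI-M')^{-1}M'\Pi w.$$
Then $\rho'\succeq\Pi\Omega\beta$, and
$$s\rho'=M'\rho'+s\chi\Pi w\succeq M'\rho'+\Pi\Omega M\rho.$$
So $\rho'$ and $\rho$ together define a cover. On $\Delta$, we have $m_0=\chi\sum_iH_iw_i$, which proves the first property. In general,
$$m_n=\alpha'M'^{\,n}\rho'+\sum_{i<n}\alpha'M'^{\,i}\,\Pi\,\Omega M^{n-i}\rho.$$
Tightness follows by dominated convergence.

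Under the hypotheses of the second property, the sum over $i<n$ is $O(x^{J-c})$. Also, every cycle of $M'$ contains an edge of weight $x$. Hence the order of $\alpha'M'^{\,n}\rho'$ at $x=0$ tends to infinity with $n$. ∎

**Lemma 7.** *Let $Z=Y\cup X\Sigma^*$, where $X$ and $Y$ are regular languages with transient series and $X$ is a prefix code. Then the series of $Z$ has a tight cover in which $m_n$ is the total weight of the length-$n$ prefixes of words of $Z$.*

*Proof.* Take a trim deterministic automaton for $Z$, with all entries of $\rho$ equal to $1$. The density of $Z$ is the value of the series of $X$. A prefix of a word of $Z$ either has a prefix in $X$, or is itself a prefix of a word of $X\cup Y$. The total weight of the length-$n$ words of the first kind tends to the density. That of the second kind tends to $0$, by transience. ∎

## 4. A Normal Form for Complementary Series

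From now on, $f$ and $g$ are $\mathbb N$-rational series with $f+g=b$. We show that, on suitable classes, each has the form $T+Pb$ with $T$ and $P$ transient.

Consider the disjoint union of trim automata for $f$ and $g$. Since $b$ converges for $s<1$, the matrix $M_C$ of each component $C$ has spectral radius at most $1$ on $\Delta$. Call $C$ *critical* at a point if the spectral radius equals $1$ there. Call it *full* if it is critical at every point of $\Delta$.

**Lemma 8.** *A component that is not full is nowhere critical. No path meets two full components.*

*Proof.* At a point where $C$ is critical, $(1-t)(I-tM_C)^{-1}$ tends to a positive matrix as $t\uparrow1$. If $C$ is full, this limit depends continuously on the point. Since $b$ has finite density, no path meets two components that are critical at the same point.

Write $b=h+h'$, where $h$ counts the successful paths meeting a full component. All other components on such a path are nowhere critical. So the density of $h$ is continuous on $\Delta$.

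A component that is not full is critical at finitely many points only, as these are zeros of the non-zero polynomial $\det(I-M_C)$ on $\Delta$. Thus $h'$ has density $0$ outside a finite set. It follows that $h$ has density $1$ everywhere, and so $h'$ has density $0$ everywhere. If a component that is not full were critical at some point, the paths through it would give $h'$ positive density there. ∎

**Lemma 9.** *Let $C$ be full. For some $\nu$, every entry of $(I-M_C)^{-1}$ has the form $T+\sum_\delta P_\delta b_\delta$, where $\delta$ ranges over $\mathbb Z_\nu^2$ and $T,P_\delta$ are transient.*

*Proof.* Write $M=M_C$ and fix a state $o$. It suffices to treat row $o$, since $\nu$ may be replaced by any multiple.

By homogeneity, $s$ is the Perron root of $M$ at every positive point. So a column $v$ of the adjugate of $sI-M$ is positive there and satisfies $Mv=sv$. After multiplication by a power of $s$, its entries are non-zero homogeneous polynomials of equal degree with coefficients in $\mathbb N$.

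Let $\Lambda\subseteq\mathbb Z^2$ be the group generated by the exponents of the weights of closed paths at $o$. It has rank $2$. Otherwise the Perron root would have the form $cx^\tau y^{1-\tau}$, which differs from $s$. Multiplying $v$ by a monomial, we may assume that $v_o$ has a term with exponent in $\Lambda$. For each state $p$, the paths from $p$ to $o$ have their exponents in a single coset of $\Lambda$. Let $v'_p$ be the sum of the terms of $v_p$ with exponent in this coset. Then $v'_o\ne0$.

Choose finitely many closed paths at $o$ whose exponents generate $\Lambda$, and let $w$ be the product of their weights. Let $z$ be a monomial of $v'_p$. For large $n$, a path from $p$ to $o$ of weight $zw^n$ is obtained by following a fixed path with $n+O(1)$ copies of each chosen closed path. Two of these closed paths have non-proportional exponents, and hence do not commute. By changing their order, we obtain a number of paths of weight $zw^n$ that tends to infinity with $n$.

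Therefore, for some $n$, and with $N=\deg v+n\deg w$,
$$M':=M^N-w^nv'e_o\succeq0,$$
where $e_o$ is the unit row at $o$. Put $G=(I-M^N)^{-1}$ and $G'=(I-M')^{-1}$. The identity $G=G'+G(M^N-M')G'$ gives
$$e_oG=(1+w^ne_oGv')\,e_oG'.$$

The series $e_oGv'$ consists of the terms of $e_oGv=v_o/(1-s^N)$ with exponent in $\Lambda$. It is therefore an $\mathbb N[x,y]$-linear combination of the $b_\delta$, when $\nu$ is a multiple of $N$ and of the index of $\Lambda$.

The matrix $M^N$ is block diagonal with irreducible blocks. In the block containing $o$, the matrix $M'$ is strictly smaller at the entry $(o,o)$. So $e_oG'$ is transient. Finally, $e_o(I-M)^{-1}=e_oG(I+M+\dots+M^{N-1})$. ∎

**Proposition 10.** *There is a modulus $\nu$ with the following property. For every class $\gamma\in\mathbb Z_\nu^2$, one of $f,g$ agrees on $\gamma$ with a series $T+Pb$, where $T$ and $P$ are transient and $P<1$ on $\Delta$.*

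*Proof.* By Lemmas 8 and 9, $f=T+\sum_\delta P_\delta b_\delta$ with transient $T,P_\delta$, and similarly for $g$ with the same $\nu$. Let $P$ be the sum, over $\delta$, of the $(\gamma-\delta)$-parts of the $P_\delta$. Then $f$ agrees with $T+Pb$ on $\gamma$, and its $\gamma$-part has density $P/\nu^2$.

Define $P'$ from $g$ in the same way. Comparing densities gives $P+P'=1$ on $\Delta$. At least one of these two series is non-zero, and hence positive on all of $\Delta$. The other is then less than $1$ on $\Delta$. ∎

## 5. An Invariant Cone at the End of the Segment

In this section and the next, a class $\gamma$ is fixed. Exchanging $f$ and $g$ if necessary, we assume that $f$ agrees on $\gamma$ with
$$F=T+Pb,\qquad T=\alpha(I-M)^{-1}\beta,\qquad P=\alpha(I-M)^{-1}\pi.$$
Here $P<1$ on $\Delta$, and $M=xM_1+yM_2$ has spectral radius less than $1$ on $\Delta$.

The spectral radius of $M_i$ is at most $k_i$. So each of its eigenvalues of modulus $k_i$ is $k_i$ times a root of unity. We replace $\nu$ by a multiple that is divisible by the orders of these roots, and $\gamma=(\gamma_1,\gamma_2)$ by any of the classes into which it splits.

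We study the end $y=0$ of $\Delta$. Take the product of the automaton with a counter that records the number of $x$-edges modulo $\nu$. Each state $p$ now has a class $[p]\in\mathbb Z_\nu$, and the initial states have class $0$. Let $Q$ be the set of states. Put
$$\xi=1/k_1,\qquad u=1-k_1x,\qquad \kappa=k_2/u,$$
so that $b=\sum_jy^j\kappa^j/u$. On $\Delta$, we have $y\kappa=1$.

Let $K=\mathbb Q(x)$, ordered by the sign of a function as $x\uparrow\xi$. For $\varphi\in K$, let $\operatorname{ord}\varphi$ be its order at $\xi$. We write $\varphi=O(\varphi')$ if $\operatorname{ord}\varphi\ge\operatorname{ord}\varphi'$. For a sequence in $K$, the notation $o(1)$ means that its orders tend to $+\infty$.

If $\xi$ is the only pole of a rational series $z$, then averaging over roots of unity shows that
$$\text{every $\delta$-part of $z$ equals } z/\nu+O(1).\tag{1}$$

We take a letter of $\Sigma_2$ as the unit of time. Define
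$$A=(I-xM_1)^{-1},\qquad B=AM_2,\qquad E_n=\sum_{i<n}\kappa^{n-i}B^iA\pi,$$
$$\Phi=(I-M)^{-1}(\beta+\pi b)=\sum_jy^j\Phi_j.$$
Thus $F=\alpha\Phi$. This series counts the paths ending with $\beta$, together with the paths ending with $\pi$ and followed by an arbitrary word. Cutting each of these objects just after its $n$th $y$ gives
$$\Phi=\sum_{j<n}y^j\Phi_j+y^n(B^n\Phi+E_nb).\tag{2}$$

Put $\bar B=B/\kappa$ and $\bar E_n=E_n/\kappa^n$. For $0<x<\xi$, the matrix $\bar B$ has spectral radius less than $1$. Also, $\alpha\bar E_n$ tends to the value of $P$ at the point $(x,1/\kappa)$ of $\Delta$.

Let $\Psi_j$ be the column whose entry at $p$ is the $(\gamma_1-[p])$-part of $(\Phi_j)_p$, and put $\psi_j=\nu u\kappa^{-j}\Psi_j$. By (2), $\Phi_{j+\nu}=B^\nu\Phi_j+E_\nu\kappa^j/u$. Hence, by (1),
$$\psi_{j+\nu}=\bar B^\nu\psi_j+\bar E_\nu+o(1)\qquad(j\to\infty).\tag{3}$$

The following lemma represents $F$ by a substochastic chain over $K$. We denote by $\mathbf 1$ a column of ones.

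**Lemma 11.** *There are a finite set $\mathcal I$, non-negative matrices $V\in K^{\mathcal I\times Q}$ and $\Theta\in K^{\mathcal I\times\mathcal I}$, a non-negative row $d\in K^{\mathcal I}$, and $\eta\in K$ with $0<\eta<1$, such that:*

1. *$\alpha=dV$ and $V\bar B^\nu=\Theta V$;*
2. *$\Theta^n\mathbf 1+V\bar E_{n\nu}\le(1-\eta)\mathbf 1$ for all $n\ge1$;*
3. *$d\Theta^n\mathbf 1+\alpha\bar E_{n\nu}\le1-\eta$ for all large $n$;*
4. *$V\psi_j\le(1-\eta)\mathbf 1$ for all large $j\equiv\gamma_2\pmod\nu$.*

*Proof.* Take a trim automaton for $g$, and add the same counter. Define $\bar B$ and $\psi_j$ for it in the same way, with $\pi=0$. Their entries are non-negative in $K$, since $g$ converges for $s<1$. Equation (3) holds for the disjoint union of the two automata. We work in this union at first.

Let $\mathcal V$ be the set of rows $v$ over $K$ such that $v\psi_j=\mu(v)+o(1)$ for some $\mu(v)\in K$, as $j\to\infty$ in the class $\gamma_2$. It is a subspace, and $\mu$ is a linear form on it that is non-negative on non-negative rows. Since $F+g$ agrees with $b$ on $\gamma$, equation (1) shows that the initial row lies in $\mathcal V$, with $\mu=1$. By (3), if $v\in\mathcal V$, then $v\bar B^\nu\in\mathcal V$ and
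$$\mu(v)=\mu(v\bar B^\nu)+v\bar E_\nu.$$

Over any ordered field, the non-negative vectors of a finite-dimensional coordinate subspace form a finitely generated cone. More precisely, the intersection of any subspace with the non-negative orthant is generated by its non-zero vectors of minimal support. Choose such generators $v_i$ for $\mathcal V$. Express the initial row and each $v_i\bar B^\nu$ as non-negative combinations of them.

Now discard the generators that vanish on $Q$, and restrict the others to $Q$. This gives a matrix $V$ with no zero row, and $d,\Theta$ satisfying the first assertion. The column $\mu$ of the values $\mu(v_i)$ satisfies
$$d\mu\le1,\qquad \Theta\mu+V\bar E_\nu\le\mu,\qquad V\psi_j\le\mu+o(1).$$

Since $V\bar E_{(n+1)\nu}=V\bar E_{n\nu}+\Theta^nV\bar E_\nu$, the sequence $d\Theta^n\mu+\alpha\bar E_{n\nu}$ is non-increasing in $K$. It starts at a value at most $1$. At a fixed real $x$ slightly less than $\xi$, we have $\Theta^nV=V\bar B^{n\nu}\to0$, and therefore $\Theta^n\to0$. So at that point the sequence tends to $P<1$. Consequently, one of its terms, say the one with index $n_1$, is less than $1$ in $K$.

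Let $z=(I-\bar B^\nu)^{-1}\mathbf 1$, and put $\mu'=\mu+\varepsilon_0Vz$ with $\varepsilon_0>0$ small in $K$. Then $\mu'>0$, and
$$\Theta\mu'+V\bar E_\nu\le\mu'-\varepsilon_0V\mathbf 1,\qquad d\Theta^{n_1}\mu'+\alpha\bar E_{n_1\nu}<1.$$
Also, $V\psi_j\le\mu'-\frac12\varepsilon_0Vz$ for all large $j$ in the class $\gamma_2$. Rescale the rows of $V$, and adjust $d$ and $\Theta$, so that $\mu'=\mathbf 1$. For small $\eta$, we obtain the fourth assertion, the second for $n=1$, and the third for $n=n_1$. The left sides of the second and third assertions are non-increasing in $n$, which completes the proof. ∎

## 6. From the Cone to a Cover

We now approximate the chain of Lemma 11 from below by a regular language. The error will be an $\mathbb N$-rational series of very small mass.

For an integer $J$, consider the objects counted by $F$ that contain at least $J$ occurrences of each of $x$ and $y$. Let $F_1$ count those in which the $J$th $x$ precedes the $J$th $y$, and let $F_2$ count the others. Then
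$$F_1=y^J(a\Phi+a_\infty b),$$
where $a$ and $a_\infty$ are obtained from $\alpha B^J$ and $\alpha E_J$ by deleting the terms of degree less than $J$.

**Choice of parameters.** By Lemma 6, each entry of $\Phi$ has a tight cover. Fix these covers. Choose $c_0\ge0$ such that their masses at time $0$ are $O((xy)^{-c_0})$ at both ends of $\Delta$.

Choose $C\ge0$ such that $1/\eta$ and all entries of $V$, $(I-\bar B)^{-1}$, and $(I-\bar B)^{-1}A\pi$ are $O(u^{-C})$. Then $\bar B^n$ and $\bar E_n$ are $O(u^{-C})$ for every $n$. Fix an integer $r>\operatorname{ord}\eta$, and put
$$\ell=r+4C+c_0+2,\qquad \varepsilon=u^\ell.$$

Call $\varphi\in K$ *large* if $\operatorname{ord}\varphi<-\ell$. Write $\varphi\sim\varphi'$ if $\varphi=\varphi'(1+O(u^{\ell+1}))$. This relation is preserved by sums and products of non-negative elements.

Let $J\ge4\ell$ be a multiple of $2\nu$, and put $\theta=\kappa^{J/2}$. We take $J$ large enough that every non-zero entry of $\theta V$ is large, and that the last two assertions of Lemma 11 hold for $n=J/\nu$ and $j\ge J$.

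**Rounding.** A rational series in $\mathbb Q[[x]]$ is *pure* if it is supported on one class modulo $\nu$, and its only poles in the disc $|x|\le\xi$ are among the points $\xi\omega$ with $\omega^\nu=1$. Products of pure series are pure, as are sums of pure series of the same class. By the choice of $\nu$, all $\delta$-parts of the entries of $B$, $E_n$, and $\Phi_j$ are pure. The entry $B_{pq}$ has class $[q]-[p]$.

If a pure series is positive in $K$ and has a pole at $\xi$, then its coefficients are eventually at least $c\,\xi^{-n}$ on its class, for some $c>0$.

Let $\varphi\ge0$ in $K$, and let $\delta\in\mathbb Z_\nu$. If $\varphi$ is not large, put $\langle\varphi\rangle_\delta=0$. If $\varphi$ is large, expand its polar part at $\xi$ as $\sum_n\varphi_nx^n$. Choose $n'$ such that $\varphi_n>0$ for $n\ge n'$, and put
$$\langle\varphi\rangle_\delta=\sum_{n\ge n',\ n\equiv\delta}\nu\varphi_nx^n.$$
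This series is pure, and its coefficients have a common denominator. By (1), it equals $\varphi+O(1)$, so that $\langle\varphi\rangle_\delta\sim\varphi$.

Let $\mathcal S=\mathcal I\times\mathbb Z_\nu$. For $\sigma=(i,\delta)\in\mathcal S$ and $p\in Q$, put
$$W_{\sigma p}=\langle\theta V_{ip}\rangle_{[p]-\delta}\sim\theta V_{ip}.$$
Let $D$ be a common denominator of all the coefficients of $W$. By Proposition 2, $DW$ has $\mathbb N$-rational entries.

Let $n_0\ge J$ be an integer, to be chosen last. Define $\lfloor\varphi\rfloor_\delta$ from $\langle(1-\varepsilon)\varphi\rangle_\delta$ by deleting the terms of degree less than $n_0$ and rounding each coefficient down to a multiple of $D$. The rounding error has eventually periodic coefficients. Hence $\lfloor\varphi\rfloor_\delta/D$ is $\mathbb N$-rational by Proposition 2, and in $K$ we have
$$\lfloor\varphi\rfloor_\delta\le\varphi,\qquad \lfloor\varphi\rfloor_\delta=(1-\varepsilon)\varphi+O(u^{-\ell}).\tag{4}$$

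**Lemma 12.** *Let $Y,Y_1,\dots,Y_k$ be pure series with non-negative coefficients. Suppose that each $DY_i$ has integer coefficients, and that $cY$ is $\mathbb N$-rational for a positive integer $c$. Let $\varphi_i\ge0$ in $K$, and let $\delta_i$ plus the class of $Y_i$ be the class of $Y$. Put $Y^*=\sum_i\varphi_iY_i$.*

*Suppose that $Y\ge(1-\varepsilon/2)Y^*$ if, for some $i$, $\varphi_i$ is large and $Y_i\ne0$. Then, for all large $n_0$, the series*
$$c\Big(Y-\sum_i\lfloor\varphi_i\rfloor_{\delta_i}Y_i\Big)$$
*is $\mathbb N$-rational.*

*Proof.* If there is no such index $i$, nothing is subtracted. Otherwise, the pure series
$$Y'=Y-\sum_i\langle(1-\varepsilon)\varphi_i\rangle_{\delta_i}Y_i$$
is at least $\varepsilon Y^*/3$ in $K$. It has a pole at $\xi$, since $\varepsilon\varphi_i$ has one and $\operatorname{ord}Y_i\le0$. So, from some degree on, its coefficients on its class are at least a positive constant times $\xi^{-n}$. Take $n_0$ beyond that degree.

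In degrees below $n_0$, the series in the statement coincides with $cY$. In all other degrees, its coefficients are at least those of $cY'$. They are integers, so Proposition 2 applies. ∎

**Proposition 13.** *For every sufficiently large multiple $J$ of $2\nu$, there is a series $h_1\preceq F_1$ that agrees with $F_1$ on all terms of class $\gamma$ and of degree at least $2J$ in $y$. It has a tight cover such that, for every large $n$,*
$$m_n\le1-y^r+O(y^{r+1})\quad(y\to0),\qquad m_n=O(x^{J-c_0})\quad(x\to0).$$
*The constants $r$ and $c_0$ do not depend on $J$.*

*Proof.* Write $\Theta'=\Theta^{J/\nu}$. In the formulas that follow, $\sigma=(i,\delta)$ and $\sigma'=(i',\delta')$ belong to $\mathcal S$. The index $j$ satisfies $J\le j<2J$ and $j\equiv\gamma_2\pmod\nu$. Define
$$\tilde d_\sigma=\Big\lfloor\frac{\theta\,(d\Theta')_i}{\nu}\Big\rfloor_\delta,\qquad \tilde d_\infty=\sum_{\delta'}\Big\lfloor\frac{\theta\,\alpha\bar E_J}{\nu}\Big\rfloor_{\delta'},\qquad (\tilde\Psi_j)_\sigma=\big\lfloor\theta\,(V\Psi_j)_i\big\rfloor_{\gamma_1-\delta},$$
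$$\tilde\Theta_{\sigma\sigma'}=\Big\lfloor\frac{\kappa^J\Theta'_{ii'}}{\nu}\Big\rfloor_{\delta'-\delta},\qquad \tilde E_\sigma=\sum_{\delta'}\Big\lfloor\frac{(VE_J)_i}{\nu}\Big\rfloor_{\delta'}.$$

*Step 1: the remainders.* Put
$$R_0=a-\tilde dW,\qquad S_0=(a_\infty-\tilde d_\infty\theta)\kappa^J,$$
$$R=WB^J-\tilde\Theta W,\qquad S=(WE_J-\tilde E\theta)\kappa^J,\qquad U_j=W\Psi_j-\tilde\Psi_j.$$
We apply Lemma 12 to each entry of $R_0$, $R$, and $U_j$, and to each class part of $S_0$ and of the entries of $S$. By (1), the first assertion of Lemma 11, and $\theta^2=\kappa^J$, the series $Y$ and $Y^*$ are as follows, up to $\sim$.

| Remainder | $Y$ | $Y^*$ |
|---|---|---|
| $(R_0)_p$ | $a_p$ | $(\alpha B^J)_p$ |
| $S_0$ | $a_\infty\kappa^J/\nu$ | $\alpha E_J\kappa^J/\nu$ |
| $R_{\sigma p}$ | $\theta(VB^J)_{ip}$ | $\theta(VB^J)_{ip}$ |
| $S_\sigma$ | $\theta\kappa^J(VE_J)_i/\nu$ | $\theta\kappa^J(VE_J)_i/\nu$ |
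| $(U_j)_\sigma$ | $\theta(V\Psi_j)_i$ | $\theta(V\Psi_j)_i$ |

In the first two rows, if a non-zero term is subtracted, then $(\alpha B^J)_p$ or $\alpha E_J$, respectively, is large. Deleting finitely many terms then preserves it up to $\sim$. So the hypothesis of Lemma 12 holds in every row. For large $n_0$, the entries of $R_0$, $S_0$, $DR$, $DS$, and $DU_j$ are therefore $\mathbb N$-rational.

In every row, $Y\le(1+O(\varepsilon))Y^*$. By (4), each remainder is $O(\varepsilon Y^*)+O(u^{-\ell}\sum_iY_i)$. Since $J\ge4\ell$, we obtain on $\Delta$, as $y\to0$,
$$y^JR_0,\quad y^{2J}S_0,\quad \frac{y^JR}{\theta},\quad \frac{y^{2J}S}{\theta},\quad \frac{y^jU_j}{\theta}\ =\ O(\varepsilon u^{-2C-1}).\tag{5}$$

*Step 2: the decomposition.* Let
$$\Phi^+=\sum_{t\ge J}y^t\Phi_t=y^J(B^J\Phi+E_Jb).$$
By (2),
$$\Phi^+=\sum_{J\le t<2J}y^t\Phi_t+y^{2J}E_J\kappa^Jb+y^JB^J\Phi^+.$$
Multiply by $W$, and put $\Gamma=(I-y^J\tilde\Theta)^{-1}$. This gives
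$$W\Phi^+=\Gamma\Big(\sum_{J\le t<2J}y^tW\Phi_t+y^{2J}(\tilde E\theta\kappa^J+S)b+y^JR\Phi^+\Big).$$
The terms of $F_1$ of degree at least $2J$ in $y$ sum to
$$y^J(\tilde dW+R_0)\Phi^++y^{2J}(\tilde d_\infty\theta\kappa^J+S_0)b.$$

Substitute the expression for $W\Phi^+$, and replace $\sum_ty^tW\Phi_t$ by $\sum_jy^jW\Psi_j$. This removes only non-negative terms. They lie outside the class $\gamma$, because the exponents in $(\tilde d\Gamma)_\sigma$ have class $(\delta,0)$. Let $h_1$ be the resulting series. It satisfies the first claim of the proposition, and $h_1=z+h'$, where
$$z=y^J\tilde d\,\Gamma\Big(\sum_jy^j\tilde\Psi_j+y^{2J}\tilde E\theta\kappa^Jb\Big)+y^{2J}\tilde d_\infty\theta\kappa^Jb,$$
$$h'=y^JR_0\Phi^++y^{2J}S_0b+y^J\tilde d\,\Gamma\Big(\sum_jy^jU_j+y^{2J}Sb+y^JR\Phi^+\Big).$$

*Step 3: $z$ is the series of a regular language.* The prefix code $\mathcal B_n=(\Sigma_1^*\Sigma_2)^n$ has series $y^n\kappa^n$. Fix a letter $e\in\Sigma_2$. The language $\mathcal B_{J/2}\setminus e^r\Sigma^*$ has series $y^{J/2}\theta(1-\kappa^{-r})$, and $\kappa^{-r}<\eta$ in $K$.

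Apply Lemma 12 class by class, with all $Y_i=1$. By (1) and the last three assertions of Lemma 11, the following series are $\mathbb N$-rational for large $n_0$:
$$\theta(1-\kappa^{-r})-\sum_\sigma\tilde d_\sigma-\tilde d_\infty,\qquad \kappa^J-\sum_{\sigma'}\tilde\Theta_{\sigma\sigma'}-\tilde E_\sigma,\qquad \frac{\theta\kappa^j}{u}-(\tilde\Psi_j)_\sigma.$$
Lemma 12 has been used finitely many times, and we now fix $n_0$ large enough for all of them. Proposition 3 gives the following regular languages:

- disjoint subsets $\mathcal D_\sigma$ and $\mathcal D_\infty$ of $\mathcal B_{J/2}\setminus e^r\Sigma^*$, with series $y^{J/2}\tilde d_\sigma$ and $y^{J/2}\tilde d_\infty$;
- for each $\sigma$, disjoint subsets $\mathcal T_{\sigma\sigma'}$ and $\mathcal E_\sigma$ of $\mathcal B_J$, with series $y^J\tilde\Theta_{\sigma\sigma'}$ and $y^J\tilde E_\sigma$;
- subsets $\mathcal O_{\sigma,j}$ of $\mathcal B_{J/2+j}\Sigma_1^*$, with series $y^{J/2+j}(\tilde\Psi_j)_\sigma$.

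Let $Z$ be the union of $\mathcal D_\infty\mathcal B_{3J/2}\Sigma^*$ and of all the languages
$$\mathcal D_{\sigma_0}\mathcal T_{\sigma_0\sigma_1}\cdots\mathcal T_{\sigma_{t-1}\sigma_t}\Big(\bigcup_j\mathcal O_{\sigma_t,j}\ \cup\ \mathcal E_{\sigma_t}\mathcal B_{3J/2}\Sigma^*\Big),\qquad t\ge0.$$
It is regular, and we check that its description is unambiguous.

The positions of the letters of $\Sigma_2$ determine the successive blocks, and the blocks determine $\sigma_0,\sigma_1,\dots$. A word ending through $\mathcal O_{\sigma_t,j}$ has $(t+1)J+j$ letters of $\Sigma_2$. This number determines $t$ and $j$, and it is less than $(t+3)J$. A word passing through $\mathcal E_{\sigma_t}$ has at least $(t+3)J$ such letters. Any other factorization of the latter word would have to place its $\mathcal E_{\sigma_t}$-block in some $\mathcal T_{\sigma_t\sigma'}$, which is impossible. Thus $Z$ has series $z$.

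The sets $\mathcal T_{\sigma\sigma'}$ contain no word of $\Sigma_2^J$. So the row sums of $y^J\tilde\Theta$ are less than $1$ on $\Delta$, and $\Gamma$ is transient. Hence $Z$ has the form required in Lemma 7, with $X$ obtained by dropping the final factor $\Sigma^*$ wherever it occurs.

No word of $Z$ begins with $e^r$, so the resulting tight cover has $m_n\le1-y^r$ for $n\ge r$. The first block of a word of $Z$ contains at least $n_0\ge J$ letters of $\Sigma_1$. So every prefix of length at least $2J$ contains at least $J$ such letters. This gives $m_n=O(x^J)$ as $x\to0$, for $n\ge2J$.

*Step 4: $h'$ has small mass.* Substitute $\Phi^+=y^J(B^J\Phi+E_Jb)$ in $h'$. This writes $h'$ as a linear combination of $1$, $b$, and the entries of $\Phi$. The multipliers are $\mathbb N$-rational, because the factor $D$ can be moved from $\tilde d$ to $R$, $S$, and $U_j$. They are transient and divisible by $x^J$. They have finitely many terms of each degree in $x$, because $x$ divides $\tilde\Theta$.

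Let $y\to0$ on $\Delta$. Then $y^J\theta\tilde d=O(1)$. By (4) and Lemma 11, the row sums of $y^J\tilde\Theta$ are at most $1-\eta$, so $\Gamma=O(u^{-C})$. Also, $y^JB^J$ and $y^JE_J$ are $O(u^{-C})$. Together with (5), this shows that all the multipliers are $O(y^{\ell-4C-1})$.

By Lemma 6, $h'$ has a tight cover with
$$m_0=O(y^{\ell-4C-1-c_0})=O(y^{r+1})\qquad(y\to0).$$
For every large $n$, this cover also has $m_n=O(x^{J-c_0})$ as $x\to0$. Adding the covers of $z$ and $h'$ completes the proof. ∎

## 7. The Commutative Equivalence Problem

The two ends of the segment can now be treated together.

**Theorem 14.** *A series $f\in\mathbb N[[x,y]]$ is the series of a regular language over $\Sigma$ if and only if both $f$ and*
$$\frac1{1-k_1x-k_2y}-f$$
*are $\mathbb N$-rational.*

*Proof.* Necessity follows by considering deterministic automata for the language and its complement. For sufficiency, put $g=b-f$. Fix a class $\gamma$ and a series $F=T+Pb$ as at the beginning of Section 5.

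Apply Proposition 13, and its symmetric version with $x$ and $y$ exchanged, using the same large $J$. We obtain $h_1\preceq F_1$ and $h_2\preceq F_2$. Their sum $h$ satisfies $h\preceq F$, and it agrees with $F$ on the terms of class $\gamma$ whose two exponents are at least $2J$. It has a tight cover, so its masses decrease to a limit that is at most $P<1$ at each point of $\Delta$.

Let $r',c_0'$ be the constants for the symmetric version. For a fixed large $n$, as $y\to0$,
$$m_n\le1-y^r+O(y^{r+1})+O(y^{J-c_0'}).$$
We choose $J>r+c_0'$ and $J>r'+c_0$. Then $m_n<1$ near the end $y=0$, and similarly near the end $x=0$. These inequalities persist as $n$ increases. The rest of $\Delta$ is contained in a compact interval. There the continuous functions $m_n$ decrease pointwise to values less than $1$. By compactness, $m_n<1$ on all of $\Delta$ for some $n$.

By Lemma 5, there are $N$ and a regular language $L_\gamma$ whose series agrees with one of $f,g$ on the terms of class $\gamma$ with both exponents at least $N$. Finitely many classes are involved, and they partition $\mathbb N^2$. So the same $N$ may be used for all of them.

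Let $\Omega_\gamma$ be the regular set of words whose weight has class $\gamma$ and both exponents at least $N$. Take $L_\gamma\cap\Omega_\gamma$ if the agreement is with $f$. Take $\Omega_\gamma\setminus L_\gamma$ if it is with $g$. In both cases, the series obtained is the corresponding restriction of $f$.

The remaining words fall into finitely many regular sets. Each is defined by having exactly $j<N$ letters of $\Sigma_2$, or by having exactly $i<N$ letters of $\Sigma_1$ and at least $N$ letters of $\Sigma_2$. On each set, the restrictions of $f$ and $g$ are $\mathbb N$-rational and sum to the series of the set. Proposition 3 provides a regular subset realizing the restriction of $f$.

The union of all the languages constructed is regular and has series $f$. ∎

Two languages are commutatively equivalent exactly when they have the same characteristic series in commutative variables. Taking $k_1=k_2=1$ therefore gives the following answer, for two letters, to the last question of [7].

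**Corollary 15.** *A language over a two-letter alphabet is commutatively regular if and only if its characteristic series in commutative variables, and that of its complement, are both $\mathbb N$-rational.*

It was shown in [7] that unambiguous finite-index matrix grammars, and unambiguous reduced finite-index ET0L systems, have $\mathbb N$-rational characteristic series in commutative variables. Identifying the variables within $\Sigma_1$ and within $\Sigma_2$ preserves this property.

**Corollary 16.** *Suppose that $L\subseteq\Sigma^*$ and its complement are each generated by an unambiguous finite-index matrix grammar or an unambiguous reduced finite-index ET0L system. Then there is a bijection from $L$ onto a regular language over $\Sigma$ that preserves the length and the number of letters from $\Sigma_1$. In particular, if $|\Sigma|=2$, then $L$ is commutatively regular.*

Languages of unambiguous reversal-bounded pushdown automata are known to be counting regular [18]. For deterministic machines, more can now be said.

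**Corollary 17.** *The conclusions of Corollary 16 hold for every language accepted by a deterministic reversal-bounded pushdown automaton. In particular, every binary language in $\mathsf{DCM}(1)$, the family accepted by deterministic reversal-bounded one-counter machines, is commutatively regular.*

*Proof.* Let the finite control count the reversals. Apply the usual complementation of deterministic pushdown automata, accepting also when the reversal bound is exceeded. This gives a deterministic reversal-bounded machine for the complement.

The triple construction [13] turns each of the two machines into an unambiguous context-free grammar. Each useful nonterminal determines the number of reversals in the computations that it describes. If it derived a sentential form with two copies of itself, this number would have to be zero. However, such a derivation requires a push followed by a pop, and hence a reversal.

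So both grammars are nonexpansive, and their characteristic series in commutative variables are $\mathbb N$-rational [19]. Theorem 14 applies. ∎

## 8. Conclusions and Future Directions

The theorem of Béal and Perrin has been extended to two variables. As a consequence, commutative regularity over two letters is a property that can be expressed entirely through $\mathbb N$-rationality of a series and of its complement. For binary languages with unambiguous finite-index grammars, the Commutative Equivalence Problem is thus reduced to a condition on the complement alone.

The main remaining question is whether Corollary 15 holds over three or more letters. The restriction to two variables is essential in our proof. The boundary of $\Delta$ consists of two points, and near each of them the rational functions form an ordered field, which gives the finitely generated cone of Lemma 11. With more variables, the boundary has faces of positive dimension. The cone then varies along a face, and we do not know how to choose its generators uniformly.

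It would also be interesting to know whether commutative regularity is decidable for binary languages given by unambiguous finite-index grammars. By Corollary 15, this amounts to deciding whether the series of the complement is $\mathbb N$-rational.

## References

[1] F. D'Alessandro, B. Intrigila, On the commutative equivalence of bounded context-free and regular languages: the code case, Theoret. Comput. Sci. 562 (2015) 304–319.

[2] F. D'Alessandro, B. Intrigila, On the commutative equivalence of semi-linear sets of $\mathbb N^k$, Theoret. Comput. Sci. 562 (2015) 476–495.

[3] F. D'Alessandro, B. Intrigila, On the commutative equivalence of bounded context-free and regular languages: the semi-linear case, Theoret. Comput. Sci. 572 (2015) 1–24.

[4] A. Carpi, F. D'Alessandro, On the commutative equivalence of context-free languages, in: Developments in Language Theory 2018, LNCS 11088, Springer, 2018, pp. 169–181.

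[5] A. Carpi, F. D'Alessandro, On the commutative equivalence of algebraic formal series and languages, Internat. J. Found. Comput. Sci. 32 (2021).

[6] A. Benso, A. Carpi, F. D'Alessandro, On the commutative equivalence of algebraic structures and related problems, J. Autom. Lang. Comb. 30 (2025).

[7] A. Carpi, F. D'Alessandro, O. H. Ibarra, I. McQuillan, Relationships between bounded languages, counter machines, finite-index grammars, ambiguity, and commutative regularity, Theoret. Comput. Sci. 862 (2021) 97–118; arXiv:2212.03359.

[8] M.-P. Béal, D. Perrin, On the generating sequences of regular languages on $k$ symbols, J. ACM 50 (2003) 955–980.

[9] M.-P. Béal, S. Lombardy, J. Sakarovitch, Conjugacy and equivalence of weighted automata and functional transducers, in: Computer Science – Theory and Applications (CSR 2006), LNCS 3967, Springer, 2006, pp. 58–69.

[10] B. Marcus, S. Tuncel, Matrices of polynomials, positivity, and finite equivalence of Markov chains, J. Amer. Math. Soc. 6 (1993) 131–147.

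[11] B. Marcus, S. Tuncel, Resolving Markov chains onto Bernoulli shifts via positive polynomials, Mem. Amer. Math. Soc. 150 (2001), no. 710.

[12] E. Nummelin, General Irreducible Markov Chains and Non-Negative Operators, Cambridge University Press, 1984.

[13] M. Harrison, Introduction to Formal Language Theory, Addison-Wesley, 1978.

[14] A. Salomaa, M. Soittola, Automata-Theoretic Aspects of Formal Power Series, Springer, 1978.

[15] E. Seneta, Non-negative Matrices and Markov Chains, 2nd ed., Springer, 1981.

[16] G. H. Hardy, J. E. Littlewood, G. Pólya, Inequalities, 2nd ed., Cambridge University Press, 1952, Section 2.24.

[17] M. Soittola, Positive rational sequences, Theoret. Comput. Sci. 2 (1976) 317–322.

[18] O. H. Ibarra, I. McQuillan, B. Ravikumar, On counting functions and slenderness of languages, Theoret. Comput. Sci. 777 (2019) 356–378.

[19] G. Baron, W. Kuich, The characterization of nonexpansive grammars by rational power series, Information and Control 48 (1981) 109–118.
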